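\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bw}{\bar w_0}

\title[Periodicities of T and Y-systems and friezes]
{Periodicities of T and Y-systems,\\
dilogarithm identities, and friezes:\\
Types $C_r$, $F_4$, and $G_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\footnote[0]{2020 {\em Mathematics Subject Classification}.
Primary 17B37; Secondary 20G20, 33B30.}

\begin{abstract}
We give a short proof of the periodicities and the dilogarithm identities
of Inoue, Iyama, Keller, Kuniba, and Nakanishi for the restricted T and
Y-systems of types $C_r$, $F_4$, and $G_2$. The T-system is written as a
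frieze of minors in a simply laced group, and its half periodicity is the
glide symmetry of that frieze. No cluster algebras are used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Inoue, Iyama, Keller, Kuniba, and Nakanishi showed in \cite{IIKKN2} that
the restricted T and Y-systems of types $C_r$, $F_4$, and $G_2$ are periodic
at every level, and they derived the associated dilogarithm identities.
Type $B_r$ is treated in \cite{IIKKN1}, and the simply laced types in
\cite{Ke,IIKNS,N1}. Their method is to realize each system by mutations of
a quiver, to solve the tropical Y-system type by type, and to lift its
periodicity by categorification. The last step can now be replaced by the
synchronicity theorem \cite{N2}, which rests on sign-coherence and Laurent
positivity.

There is also a geometric method. Shen and Weng \cite{SW} obtained the
periodicity of the simply laced Y-systems from the rotation of a cyclic
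chain of flags. Mizuno \cite{M} recently extended this to twisted Coxeter
elements, and hence to the Y-systems considered here. His is the work closest
to ours. In both papers the rotation is identified with the Y-system through
a cluster structure on the space of such chains.

Here we keep the cyclic chain, as a product of elementary matrices lying in
the maximal torus, and dispense with the cluster structure. The T-system is a
$2\times2$ determinant identity for minors of the partial products. Cutting
the product into four pieces gives the half periodicity in one line. The
Y-system follows, since each of its positive solutions comes from such minors.
The dilogarithm sum is constant by one summation by parts, and its value is
read from the signs of one tropical solution. The only outside input is the
basic structure theory of semisimple groups. The three types need separate
computations twice, for a determinant in Lemma~\ref{lem:word} and for a count
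in Section~\ref{subsec:A}.

Several other ideas are borrowed. The model is the glide symmetry of
Coxeter's friezes \cite{Co}; see \cite{V} for a determinantal proof in type
$A$. Twisted Coxeter elements go back to \cite{S1}. Their words, and the form
of the T-system in terms of intervals of a word, are known from
\cite{FO,FHOO,KKOP}. The determinant identity is that of
\cite[Theorem 1.17]{FZ}, whose link with T-systems appears in \cite{GLS}.
The passage from T to Y is classical \cite{KNS,IIKNS}. Proving a dilogarithm
identity by constancy and a $0/\infty$ limit is the method of \cite{FS,C,N1},
and the division of the tropical system into a core part and an $A$ part is
taken from \cite{IIKKN2}. Whatever we need from these works is proved below.

Section 2 contains the definitions and the theorems. In Section 3 the two
systems are rewritten as friezes. Section 4 proves the glide symmetry, and
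Section 5 constructs the tropical solution. The theorems are deduced in
Section 6.

\section{Main results}

\subsection{Restricted T and Y-systems}

Let $X_r$ be $C_r$ ($r\ge2$), $F_4$, or $G_2$. Its Dynkin diagram is a path,
whose vertices we number in order by $I=\{1,\dots,r\}$. We write $a\sim b$ for
adjacent vertices of a diagram. The long vertices, the lacing number $t$, the
Coxeter number $h$, and the dual Coxeter number $h^\vee$ are as follows.
\[
\begin{array}{c|ccc}
X_r& C_r&F_4&G_2\\ \hline
\text{long vertices}& r&1,2&1\\
t&2&2&3\\
h&2r&12&6\\
h^\vee&r+1&9&4
\end{array}
\]
Put $t_a=1$ for long $a$ and $t_a=t$ for short $a$. Fix a level $\ell\ge2$, and
let $\mathcal I_\ell$ be the set of triplets $(a,m,u)$ with $a\in I$,
$1\le m\le t_a\ell-1$, and $u\in\frac1t\Z$.

\begin{definition}[\cite{KNS}]
The \emph{restricted T-system} $\mathbb T_\ell(X_r)$ consists of the relations
\begin{equation}\label{eq:T}
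T^{(a)}_m(u-\tfrac1{t_a})\,T^{(a)}_m(u+\tfrac1{t_a})
=T^{(a)}_{m-1}(u)\,T^{(a)}_{m+1}(u)+\prod_{b\sim a}M^{(a,b)}_m(u)
\end{equation}
for $(a,m,u)\in\mathcal I_\ell$, where $T^{(a)}_0(u)=T^{(a)}_{t_a\ell}(u)=1$.
If $t_b\ge t_a$, then $M^{(a,b)}_m(u)=T^{(b)}_{mt_b/t_a}(u)$. If $a$ is short,
$b$ is long, and $m=tk+n$ with $0\le n<t$, then
\begin{equation}\label{eq:M}
M^{(a,b)}_m(u)=\prod_{e=1}^{n}T^{(b)}_{k+1}\bigl(u+\tfrac{2e-1-n}{t}\bigr)
\prod_{e=1}^{t-n}T^{(b)}_{k}\bigl(u+\tfrac{2e-1-(t-n)}{t}\bigr).
\end{equation}
\end{definition}

Let $G(b,k,v;a,m,u)$ be the exponent of $T^{(b)}_k(v)$ in the last term of
\eqref{eq:T}.

\begin{definition}[\cite{KN}]
The \emph{restricted Y-system} $\mathbb Y_\ell(X_r)$ consists of the relations
\begin{equation}\label{eq:Y}
Y^{(a)}_m(u-\tfrac1{t_a})\,Y^{(a)}_m(u+\tfrac1{t_a})
=\frac{\prod_{(b,k,v)\in\mathcal I_\ell}(1+Y^{(b)}_k(v))^{G(a,m,u;b,k,v)}}
{(1+Y^{(a)}_{m-1}(u)^{-1})(1+Y^{(a)}_{m+1}(u)^{-1})}
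\end{equation}
for $(a,m,u)\in\mathcal I_\ell$, where
$Y^{(a)}_0(u)^{-1}=Y^{(a)}_{t_a\ell}(u)^{-1}=0$.
\end{definition}

These are the systems of \cite[Section 2.1]{IIKKN2}, in their unified form.

\subsection{Periodicities}

Denote by $\mathcal T_\ell(X_r)$ the commutative ring presented by invertible
generators $T^{(a)}_m(u)$ and the relations \eqref{eq:T}. Denote by
$\mathcal Y_\ell(X_r)$ the semifield presented by generators $Y^{(a)}_m(u)$
and the relations \eqref{eq:Y}.

\begin{theorem}[\cite{IIKKN2}; conjectured in \cite{IIKNS}]\label{thm:T}
In $\mathcal T_\ell(X_r)$ one has
\par (i) $T^{(a)}_m(u+h^\vee+\ell)=T^{(a)}_{t_a\ell-m}(u)$ (half periodicity),
\par (ii) $T^{(a)}_m(u+2(h^\vee+\ell))=T^{(a)}_m(u)$ (full periodicity).
\end{theorem}

\begin{theorem}[\cite{IIKKN2}; conjectured in \cite{KNS}]\label{thm:Y}
In $\mathcal Y_\ell(X_r)$ one has
\par (i) $Y^{(a)}_m(u+h^\vee+\ell)=Y^{(a)}_{t_a\ell-m}(u)$ (half periodicity),
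\par (ii) $Y^{(a)}_m(u+2(h^\vee+\ell))=Y^{(a)}_m(u)$ (full periodicity).
\end{theorem}

\subsection{Dilogarithm identities}

The Rogers dilogarithm is
\[
L(x)=-\frac12\int_0^x\Bigl(\frac{\log(1-y)}{y}+\frac{\log y}{1-y}\Bigr)dy
\qquad(0\le x\le1).
\]
It satisfies $L(0)=0$ and $L(x)+L(1-x)=\pi^2/6$.

\begin{theorem}[\cite{IIKKN2}; conjectured in \cite{Ki,Ku}]\label{thm:DI}
Let $Y^{(a)}_m$ be a positive real solution of $\mathbb Y_\ell(X_r)$ which does
not depend on $u$, and let $\mathfrak g$ be the simple Lie algebra of type
$X_r$. Then
\[
\frac6{\pi^2}\sum_{a\in I}\sum_{m=1}^{t_a\ell-1}
L\biggl(\frac{Y^{(a)}_m}{1+Y^{(a)}_m}\biggr)
=\frac{\ell\dim\mathfrak g}{h^\vee+\ell}-r .
\]
\end{theorem}

\begin{theorem}[\cite{IIKKN2}]\label{thm:DI2}
Every positive real solution of $\mathbb Y_\ell(X_r)$ satisfies
\begin{align}
\label{eq:DI2}
\frac6{\pi^2}\sum L\biggl(\frac{Y^{(a)}_m(u)}{1+Y^{(a)}_m(u)}\biggr)
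&=2tr(\ell h-h^\vee),\\
\label{eq:DI3}
\frac6{\pi^2}\sum L\biggl(\frac{1}{1+Y^{(a)}_m(u)}\biggr)
&=\begin{cases}4\ell(2r\ell-\ell-1)&C_r\\ 8\ell(3\ell+1)&F_4\\
12\ell(2\ell+1)&G_2,\end{cases}
\end{align}
where both sums run over $(a,m,u)\in\mathcal I_\ell$ with
$0\le u<2(h^\vee+\ell)$.
\end{theorem}

Each sum has $2t(h^\vee+\ell)(\ell\sum_at_a-r)$ terms, and the two right hand
sides add up to this number. So \eqref{eq:DI3} is equivalent to
\eqref{eq:DI2}. For a solution independent of $u$, dividing \eqref{eq:DI2} by
$2t(h^\vee+\ell)$ gives Theorem~\ref{thm:DI}, because
$\dim\mathfrak g=r(h+1)$.

\section{Friezes}

\subsection{The word of type $X_r$}

Put $d_a=t/t_a$. Let $J$ be a set with a permutation $\sigma$ which has one
orbit $\{\sigma^ka\}$ of size $d_a$ for each $a\in I$. Join $\sigma^ka$ to
$\sigma^kb$ whenever $a\sim b$ and $k\in\Z$. This makes $J$ the Dynkin diagram
$D_{r+1}$, $E_6$, or $D_4$, respectively, with $D_3=A_3$. We call its vertices
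\emph{colors}, and say that $\sigma^ka$ lies \emph{over} $a$.

Put $\xi_1=0$ and $\xi_{a+1}=\xi_a+\min(d_a,d_{a+1})$. A \emph{letter} over $a$
is an element $(a,k)\in I\times\Z$. Its \emph{color} is $\sigma^ka$ and its
\emph{time} is $\xi_a+2k$. The definitions give the following property.
\begin{itemize}
\item[(W)] The times of the letters of one color over $a$ fill a residue class
modulo $2d_a$. If two letters over $a$ and $b$ have adjacent colors, their
times differ by an odd multiple of $\min(d_a,d_b)$.
\end{itemize}

Order the letters by time, breaking ties by $a$. Number them by the integers in
this order, so that the letters $p>0$ are those of time $\ge0$. Write $i_p$ and
$\tau_p$ for the color and time of $p$. Then $i_{p+r}=\sigma i_p$ and
$\tau_{p+r}=\tau_p+2$. If $p$ lies over $a$, the next and previous letters of
its color are $p^\pm=p\pm d_ar$. Put
\[
K=tr\ell,\qquad N=\tfrac12trh^\vee .
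\]
Then $i_{p+K}=i_p$, $\tau_{p+K}=\tau_p+2t\ell$, and
$\tau_{p+N}=\tau_p+th^\vee$. Also $N=r(r+1)$, $36$, $12$ is the number of
positive roots of $J$.

Let $\alpha_i$, $s_i$, $w_0$ be the simple roots, the simple reflections, and
the longest element for $J$, and define $i^*$ by $w_0\alpha_i=-\alpha_{i^*}$.
Define $\pi_p$ ($p\in\Z$) by $\pi_0=1$ and $\pi_p=\pi_{p-1}s_{i_p}$, and put
$\beta_p=\pi_{p-1}\alpha_{i_p}$. The difference
$\pi_p\alpha_i-\pi_{p-1}\alpha_i$ is $\beta_p$ if $i_p\sim i$, is $-2\beta_p$
if $i_p=i$, and is $0$ otherwise. Hence
\begin{equation}\label{eq:beta}
\beta_p+\beta_{p^-}=\sum_{\substack{p^-<p'<p\\ i_{p'}\sim i_p}}\beta_{p'},
\qquad\text{and}\qquad
\beta_p=\alpha_{i_p}+\sum_{\substack{0<p'<p\\ i_{p'}\sim i_p}}\beta_{p'}
\quad\text{if }p^-\le0<p .
\end{equation}

\begin{lemma}\label{lem:word}
The colors of any $N$ consecutive letters form a reduced word of $w_0$.
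Moreover $i_{p+N}=i_p^*$, and $i^*$ lies over the same vertex as $i$.
\end{lemma}

\begin{proof}
Let $B_a(\tau)=\beta_p$ if $p$ is the letter over $a$ of time $\tau$, and
$B_a(\tau)=0$ if there is no such letter. Let $z$ be the shift
$\tau\mapsto\tau+1$, and put $[n]=z^{n-1}+z^{n-3}+\dots+z^{1-n}$. The first
relation in \eqref{eq:beta} says that $C(z)B=0$ for a tridiagonal matrix $C(z)$
with diagonal entries $z^{d_a}+z^{-d_a}$. For $a\sim b$, its $(a,b)$ entry is
$-[t]$ if $a$ is long and $b$ is short, and $-1$ otherwise. Its determinant is
\begin{align*}
C_r&:& (z^2+z^{-2})[r]-[2][r-1]&=z^{r+1}+z^{-r-1},\\
F_4&:& (z^4+1+z^{-4})[3]-(z^2+z^{-2})[2]^2&=z^6-1+z^{-6},\\
G_2&:& (z^3+z^{-3})[2]-[3]&=z^4-1+z^{-4}.
\end{align*}
In each case it divides $z^{th^\vee}+1$ in $\Z[z^{\pm1}]$. Therefore
$\beta_{p+N}=-\beta_p$.

Let $\nu=\sigma^{th^\vee/2}$, acting also on the roots. Since
$i_{p+N}=\nu i_p$, we have $\pi_{p+N}=\pi_N\nu\pi_p\nu^{-1}$ and
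$\beta_{p+N}=\pi_N\nu\beta_p$. The $\beta_p$ span the root lattice by
\eqref{eq:beta}, so $\pi_N=-\nu^{-1}$. This element makes all positive roots
negative. Thus $\pi_N=w_0$, $\nu i=i^*$, and $\pi_{p+N}=\pi_pw_0$. The words
are reduced because $w_0$ has length $N$.
\end{proof}

\subsection{Parity decompositions and alternative labels}

\begin{definition}
A \emph{frieze} is a family of positive numbers $T_i(x,y)$, for $i\in J$ and
integers $x\le y\le x+K$, with two properties.
\begin{itemize}
\item[(F1)] $T_i(x,y)$ depends only on the set of letters of color $i$ in the
interval $(x,y]$, and equals $1$ if this set is empty.
\item[(F2)] For letters $p<q\le p+K$ of the same color $i$,
\begin{equation}\label{eq:F}
T_i(p-1,q-1)\,T_i(p,q)=T_i(p-1,q)\,T_i(p,q-1)+\prod_{j\sim i}T_j(p,q),
\end{equation}
where $T_i(p-1,p+K)$ is read as $0$.
\end{itemize}
The entries $T_i(x,x+K)$ form the \emph{boundary} of the frieze.
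\end{definition}

By a \emph{pair} we always mean two letters $(p,q)$ of the same color with
$p<q<p+K$. Let $A(p,q)$ be the set of pairs $(p',q')$ such that $p<p'<p^+$,
$q<q'<q^+$, and $i_{p'}\sim i_p$.

\begin{definition}
A \emph{Y-frieze} is a positive function $Y$ on the set of pairs such that
\begin{equation}\label{eq:YF}
Y(p,q)\,Y(p^+,q^+)=\frac{\prod_{(p',q')\in A(p,q)}(1+Y(p',q'))}
{(1+Y(p,q^+)^{-1})(1+Y(p^+,q)^{-1})}
\end{equation}
for every pair $(p,q)$, where $Y(p,p)^{-1}=Y(p,p+K)^{-1}=0$.
\end{definition}

We relabel the variables of Section 2. For a color $i$ and a pair $(p,q)$ over
$a$, set
\begin{align}
\label{eq:labelT}
T_i(x,y)&=T^{(a)}_m(u)&&\text{if $(x,y]$ has $m$ letters of color $i$, of mean
time $tu$},\\
\label{eq:labelY}
Y(p,q)&=Y^{(a)}_m(u)&&\text{if $\tau_p=tu-md_a$ and $\tau_q=tu+md_a$}.
\end{align}

\begin{lemma}\label{lem:label}
Each of $\mathbb T_\ell(X_r)$ and $\mathbb Y_\ell(X_r)$ is the union of two
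subsystems in disjoint sets of variables, exchanged by $u\mapsto u+\frac1t$.
Under \eqref{eq:labelT} and \eqref{eq:labelY}, one of the two is \eqref{eq:F}
with all boundary entries equal to $1$, respectively \eqref{eq:YF}.
\end{lemma}

\begin{proof}
Call $(a,m,u)\in\mathcal I_\ell$ even if $tu-md_a\equiv\xi_a\pmod2$. The shift
by $\frac1t$ exchanges the even triplets with the others. The rule
\eqref{eq:labelY} is a bijection from the pairs to the even triplets. Likewise
\eqref{eq:labelT} labels, once for each set of letters, those variables
$T^{(a)}_m(u)$ for which $(a,m,u+\frac1{t_a})$ is even.

Let $(p,q)$ correspond to $(a,m,u)$. The four entries of color $i$ in
\eqref{eq:F} are the four variables $T^{(a)}$ in \eqref{eq:T}. For the last
term, take $b\sim a$ and use (W). If $t_b\ge t_a$, then $i$ has one neighbor
over $b$, and its letters between $p$ and $q$ have times
$\tau_p+d_b,\tau_p+3d_b,\dots,\tau_q-d_b$. They give
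$T^{(b)}_{mt_b/t_a}(u)$. If $a$ is short and $b$ is long, all $t$ colors over
$b$ are adjacent to $i$. The letters over $b$ between $p$ and $q$ have times
$\tau_p+1,\tau_p+3,\dots,\tau_q-1$, and run through these colors cyclically.
For $m=tk+n$, each of the first $n$ colors occurs $k+1$ times and each other
color $k$ times, which gives \eqref{eq:M}. Thus \eqref{eq:F} is \eqref{eq:T}
at $(a,m,u)$. For $q=p+K$ the relation \eqref{eq:F} reads $1=1$.

Finally, the variable $T_i(p,q)$ occurs in the last term of the relation for a
pair $(p',q')$ exactly when $(p',q')\in A(p,q)$, and then with exponent $1$.
So \eqref{eq:YF} is \eqref{eq:Y} at the triplet of this variable.
\end{proof}

\subsection{Initial values}

The \emph{initial entries} of a frieze are $T_{i_q}(0,q)$ for $1\le q\le K$.
Those of a Y-frieze are $Y(p,q)$ for $q\le K<q^+$.

\begin{lemma}\label{lem:init}
Arbitrary positive initial entries extend uniquely to a frieze, respectively a
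Y-frieze, by a recursion without subtraction. For a frieze, this recursion
divides only by entries already found, and it expresses the boundary entries as
Laurent monomials in the $T_j(0,K)$.
\end{lemma}

\begin{proof}
Call the entries $T_j(x,\cdot)$, $j\in J$, the row $x$. By (F1), the initial
entries give the row $0$, and the rows $p-1$ and $p$ differ only in the color
$i=i_p$. The relations \eqref{eq:F} for this $p$, taken with $q$ increasing,
give the entries $T_i(p,q)$ of the row $p$ from the row $p-1$. Taken with $q$
decreasing, they give the entries $T_i(p-1,q-1)$ of the row $p-1$ from the row
$p$. The relation with $q=p+K$ is monomial and involves only boundary entries.

For a Y-frieze, first solve the relations \eqref{eq:YF} with $q^+\le K$ for
$Y(p,q)$, in decreasing lexicographic order of $(q,p)$. Then solve the
remaining ones for $Y(p^+,q^+)$, in increasing lexicographic order of
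$(q^+,p^+)$. Each relation is used once, and its other terms are already known.
\end{proof}

\section{Glide symmetry}

\subsection{Generalized minors}

Let $\mathsf G$ be the simply connected complex simple group with Dynkin diagram
$J$. Fix a maximal torus $\mathsf H$, opposite maximal unipotent subgroups
$\mathsf U_\pm$, and root homomorphisms $\varphi_i:SL_2\to\mathsf G$. Put
\[
x_i(c)=\varphi_i\begin{pmatrix}1&c\\0&1\end{pmatrix},\quad
\bar s_i=\varphi_i\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
E_i(c)=x_i(c)\bar s_i=\varphi_i\begin{pmatrix}c&-1\\1&0\end{pmatrix}.
\]
Let $V_i$ be the fundamental module with highest weight $\omega_i$ and highest
weight vector $v_i$. Let $\Delta_i(g)$ be the coefficient of $v_i$ in the weight
decomposition of $gv_i$. Thus
$\Delta_i(n_-\kappa gn_+)=\kappa^{\omega_i}\Delta_i(g)$ for
$n_\pm\in\mathsf U_\pm$ and $\kappa\in\mathsf H$. We use two textbook facts;
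see \cite[Chapters 8 and 9]{S2}.
\begin{itemize}
\item[(G1)] The set $\mathsf U_-\mathsf H\mathsf U_+$ is dense in $\mathsf G$,
and it consists of those $g$ with $\Delta_i(g)\ne0$ for all $i$.
\item[(G2)] The element $\bw=\bar s_{j_1}\cdots\bar s_{j_N}$ is the same for
all reduced words $j_1,\dots,j_N$ of $w_0$. For each such word, the products
$E_{j_1}(c_1)\cdots E_{j_N}(c_N)$ with $c_k\in\mathbb C$ form the set
$\mathsf U_+\bw=\bw\mathsf U_-$.
\end{itemize}
The first comes from the Bruhat decomposition. The second comes from the braid
relations for the $\bar s_i$ and the fact that $\mathsf U_+$ is the product of
its root subgroups. Since $w_0\omega_i=-\omega_{i^*}$, we have
\begin{equation}\label{eq:inv}
\Delta_i(\bw g^{-1}\bw^{-1})=\Delta_{i^*}(g)
\end{equation}
for $g\in\mathsf U_-\mathsf H\mathsf U_+$, and hence for all $g$.

Given complex numbers $c_p$ ($p\in\Z$), put $g_p=E_{i_p}(c_p)$. For $x\le y$ put
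$g(x,y)=g_{x+1}\cdots g_y$ and $g(y,x)=g(x,y)^{-1}$. For all $x,y\in\Z$ put
\[
D_i(x,y)=\Delta_i(g(x,y)).
\]

\begin{lemma}\label{lem:minor}
(i) The $D_i(x,y)$ with $x\le y$ satisfy (F1).
\par (ii) They satisfy the identity \eqref{eq:F} for all letters $p<q$ of color
$i$, with the actual value of $D_i(p-1,q)$.
\par (iii) If $i=i_q$ and $x<q$, then $D_i(x,q)-c_qD_i(x,q-1)$ does not depend
on $c_q$.
\par (iv) If $i=i_q$, then $D_i(q,q-1)=0$.
\end{lemma}

\begin{proof}
For $j\ne i$, the group $\varphi_j(SL_2)$ fixes $v_i$ and preserves the sum of
the other weight spaces of $V_i$. This gives (i).

Write $V_i=V'\oplus V''$, where $V'$ has the basis $v_i,\bar s_iv_i$ and $V''$
is the sum of the remaining weight spaces. Let $\Gamma(g)$ be the $2\times2$
block of $g$ on $V'$, so that $\Gamma(g)_{11}=\Delta_i(g)$. The group
$\varphi_i(SL_2)$ preserves both summands, whence
\[
\Gamma(\varphi_i(P)\,g\,\varphi_i(Q))=P\,\Gamma(g)\,Q\qquad(P,Q\in SL_2).
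\]
This gives (iii) and (iv). It also gives
\[
\Gamma(g(p-1,q))=\begin{pmatrix}D_i(p-1,q)&-D_i(p-1,q-1)\\
D_i(p,q)&-D_i(p,q-1)\end{pmatrix}
\]
for letters $p<q$ of color $i$. Next, $\mathsf H\mathsf U_+$ preserves $V'$ and
$\mathsf U_-$ preserves $V''$. So for $g=n_-\kappa n_+$,
\[
\det\Gamma(g)=\kappa^{2\omega_i-\alpha_i}=\prod_{j\sim i}\Delta_j(g).
\]
By density the outer terms agree for all $g$. Taking $g=g(p-1,q)$ and using
(i), we obtain (ii).
\end{proof}

\subsection{T-system and minors}

\begin{theorem}\label{thm:glide}
Every frieze satisfies
\begin{equation}\label{eq:glide}
T_i(x,y)=T_i(x,x+K)\,T_{i^*}(y+N,\,x+K+N).
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:minor} (i) and (iii), we can choose $c_1,\dots,c_K$ in turn so
that $D_i(0,y)=T_i(0,y)$ for all $i$ and $0\le y\le K$. By (G1),
$g(0,K)=n_-\kappa n_+$. By Lemma~\ref{lem:word} and (G2), we can choose $N$
more parameters on each side so that
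\[
g(-N,0)=\bw n_-^{-1},\qquad g(K,K+N)=n_+^{-1}\bw .
\]
Then $g(-N,K+N)=\bw\kappa\bw\in\mathsf H$. Now $i_{p+K+2N}=i_p$, and
\[
E_i(c)^{-1}\kappa'E_i(c')=\bar s_i^{-1}\kappa'\bar s_i
\qquad\text{if $\kappa'\in\mathsf H$ and $c=\kappa'^{\,\alpha_i}c'$}.
\]
So the sequence $c_p$ extends, one term at a time in both directions, in such a
way that
\[
\kappa_x:=g(x,x+K+2N)\in\mathsf H\qquad\text{for all }x\in\Z .
\]

Take any $x,y\in\Z$, and cut this product at $y$, $y+N$, and $x+K+N$. By (G2),
\[
\kappa_x=g(x,y)\cdot n'_+\bw\cdot g'\cdot\bw n'_-,
\qquad g'=g(y+N,x+K+N),
\]
for some $n'_\pm\in\mathsf U_\pm$. Equivalently,
$g(x,y)=\kappa_x\,{n'_-}^{-1}\,\bw^{-2}\,(\bw g'^{-1}\bw^{-1})\,{n'_+}^{-1}$.
Since $\bw^2\in\mathsf H$, \eqref{eq:inv} gives
\begin{equation}\label{eq:glideD}
D_i(x,y)=(\kappa_x\bw^{-2})^{\omega_i}\,D_{i^*}(y+N,x+K+N).
\end{equation}
The case $y=x+K$ shows that the scalar is $D_i(x,x+K)$.

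It remains to see that $D=T$. Take $i=i_p$ and $(x,y)=(p-1,p+K)$ in
\eqref{eq:glideD}. The letter $p+K+N$ has color $i^*$, so
$D_i(p-1,p+K)=0$ by Lemma~\ref{lem:minor} (iv). Thus $D$ satisfies (F1) and
(F2), and it has the same initial entries as $T$. The recursion of
Lemma~\ref{lem:init} now gives $D_i(x,y)=T_i(x,y)$ for $x\le y\le x+K$.
\end{proof}

\subsection{Y-system and T-system}

For any positive family $T$ satisfying (F1), and letters $p,q$ of color $i$, put
\begin{equation}\label{eq:PhiPsi}
\Phi(p,q)=\frac{T_i(p-1,q-1)\,T_i(p,q)}{T_i(p-1,q)\,T_i(p,q-1)},\qquad
\Psi(p,q)=\frac{T_i(p-1,q-1)\,T_i(p,q)}{\prod_{j\sim i}T_j(p,q)} .
\end{equation}
Here $\Phi$ is defined on pairs, and $\Psi$ for $p\le q\le p+K$, with
$\Psi(p,p)=1$. Property (F2) says that $\Phi^{-1}+\Psi^{-1}=1$ on pairs and
$\Psi(p,p+K)=1$.

\begin{lemma}\label{lem:TY}
Every frieze defines a Y-frieze by $1+Y=\Phi$, $1+Y^{-1}=\Psi$. Every Y-frieze
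arises in this way.
\end{lemma}

\begin{proof}
Assume only (F1). For $x\le x'\le y\le y'\le x+K$, telescoping gives
\[
\frac{T_j(x,y)\,T_j(x',y')}{T_j(x,y')\,T_j(x',y)}=\prod\Phi(p',q'),
\]
where $p'\in(x,x']$ and $q'\in(y,y']$ run over the letters of color $j$.
Applying this to each factor of $\Psi$, we get, for every pair $(p,q)$,
\begin{equation}\label{eq:cross}
\frac{\Psi(p,q)\,\Psi(p^+,q^+)}{\Psi(p,q^+)\,\Psi(p^+,q)}
=\frac{\Phi(p,q)\,\Phi(p^+,q^+)}{\prod_{(p',q')\in A(p,q)}\Phi(p',q')} .
\end{equation}
With $1+Y$ and $1+Y^{-1}$ in place of $\Phi$ and $\Psi$, this is exactly
\eqref{eq:YF}. The first claim follows.

Conversely, let $Y$ be a Y-frieze. For positive numbers $c_p$, set
\[
T_i(x,y)=\prod_pc_p\prod_{(p,q)}(1+Y(p,q))^{-1},
\]
where the products run over the letters and the pairs of color $i$ in $(x,y]$.
Then (F1) holds and $\Phi=1+Y$. We choose the $c_p$ so that
$\Psi(p,p^+)=1+Y(p,p^+)^{-1}$ for all $p$. This condition expresses
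$c_pc_{p^+}$ through the $c_{p'}$ with $p<p'<p^+$. So it is solved by setting
$c_p=1$ for $p^-\le0<p$ and proceeding in both directions.

Now $\Psi$ and $1+Y^{-1}$ both satisfy \eqref{eq:cross}, and they agree for
$q=p$ and $q=p^+$. That relation determines the value at $(p,q^+)$ from values
at shorter intervals of the same color. So they agree for all $p\le q\le p+K$,
and (F2) follows.
\end{proof}

Define a bijection of the set of pairs by $\theta(p,q)=(q+N,\,p+K+N)$. Its
square is the translation by $K+2N$.

\begin{theorem}\label{thm:Yglide}
Every Y-frieze is invariant under $\theta$.
\end{theorem}

\begin{proof}
Write $1+Y=\Phi$ by Lemma~\ref{lem:TY}, and substitute \eqref{eq:glide} into the
four entries of $\Phi(p,q)$. The boundary factors depend only on the first
argument, so they cancel. What remains is $\Phi(\theta(p,q))$.
\end{proof}

\section{Tropical Y-system}

Put $[x]_+=\max(x,0)$. The tropical form of \eqref{eq:YF} is
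\begin{equation}\label{eq:trop}
\eta(p,q)+\eta(p^+,q^+)=\sum_{(p',q')\in A(p,q)}[\eta(p',q')]_+
-[-\eta(p,q^+)]_+-[-\eta(p^+,q)]_+ .
\end{equation}
Here $\eta$ is a real function on pairs, and $\eta(p,p)=\eta(p,p+K)=0$. The
system is solved from its initial entries by the recursion of
Lemma~\ref{lem:init}. Let $\mathcal D$ be the set of pairs with $p>0$ and
$q\le K+N$.

\begin{proposition}\label{prop:trop}
There is a solution of \eqref{eq:trop} which has no zero on $\mathcal D$ and is
positive at exactly $\frac12tr(\ell h-h^\vee)$ pairs of $\mathcal D$.
\end{proposition}

The proof occupies this section. The set $\mathcal D$ is the union of the
\emph{triangle} $0<p<q\le K$ and the \emph{band} $K<q\le K+N$.

\subsection{Reduction to the band}

Choose $\delta_p\ge0$ for each letter $p$ with $0<p<p^+\le K$, and put
\begin{equation}\label{eq:triangle}
\eta(p,q)=-(\delta_p+\delta_{p^+}+\dots+\delta_{q^-})
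\qquad\text{on the triangle}.
\end{equation}
For $p>0$ and $q^+\le K$, both sides of \eqref{eq:trop} equal
$\eta(p,q^+)+\eta(p^+,q)$. The triangle contains all the initial entries, and
the recursion for a pair of the triangle uses only pairs of the triangle. So
\eqref{eq:triangle} extends to a unique solution.

Let $(p,q)$ be in the band, and write \eqref{eq:trop} at $(p^-,q^-)$. Note that
$p^-\ge q-K>0$. The pairs of $A(p^-,q^-)$ outside the band lie in the triangle
and contribute $0$. If $q^-\le K$, then
$\eta(p^-,q^-)+[-\eta(p,q^-)]_+=-\delta_{p^-}$. Reading $\eta$ as $0$ outside
the band from now on, we therefore have
\begin{equation}\label{eq:band}
\begin{split}
\eta(p,q)+\eta(p^-,q^-)={}&\sum_{(p',q')\in A(p^-,q^-)}[\eta(p',q')]_+\\
&-[-\eta(p^-,q)]_+-[-\eta(p,q^-)]_++\delta_{p^-},
\end{split}
\end{equation}
where the source $\delta_{p^-}$ is present only if $q^-\le K$. These relations
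determine $\eta$ on the band, continuously in the sources. Each $\delta$ occurs
in exactly one of them.

Call $(p,q)$ a \emph{core pair} if $tr$ divides $q-p$, and an \emph{$A$ pair}
otherwise. An $A$ pair lies over a short vertex, and $m=(q-p)/r$ is not
divisible by $t$. If $(p,q)$ lies over $a$ and $(p',q')\in A(p^-,q^-)$, then
$q'-p'$ is a multiple of $r$ which differs from $q-p$ by less than $d_ar$. This
has two consequences.
\begin{itemize}
\item[(a)] If $(p,q)$ is a core pair, the core pairs in $A(p^-,q^-)$ are those
with $q'-p'=q-p$. There is one for each $q'$ with $q^-<q'<q$ and
$i_{q'}\sim i_q$.
\item[(b)] If $(p,q)$ is an $A$ pair, then $A(p^-,q^-)$ consists of one $A$ pair
over each short $b\sim a$. It has the same $m$, and $\tau_{q'}=\tau_q-1$.
\end{itemize}

The short vertices of $X_r$ form a path with $h'-1$ vertices, where $h'=r,3,2$
for $C_r,F_4,G_2$. Put $\lambda_a=\sin(k\pi/h')$ if $a$ is the $k$th of them.
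We take the source in \eqref{eq:band} to be $1$ for core pairs, and
$\varepsilon\lambda_a$ for $A$ pairs over $a$.

\subsection{Core part}

First let $\varepsilon=0$. By (a), (b), and \eqref{eq:beta}, the solution of
\eqref{eq:band} is $0$ at the $A$ pairs and is the height of the root
$\beta_{q-K}$ at a core pair $(p,q)$. Indeed, these heights are positive, since
$i_1,\dots,i_N$ is a reduced word, so that \eqref{eq:band} reduces to
\eqref{eq:beta}.

By continuity we can fix $\varepsilon>0$ such that $\eta$ is still positive at
all the core pairs of the band. There are $N(\ell-1)$ of them. On the triangle
$\eta$ is now strictly negative.

\subsection{$A$ part}\label{subsec:A}

By (b), core pairs enter the relation for an $A$ pair only through the terms
$[-\eta]_+$, which vanish. So the $A$ pairs of the band form $\ell$ independent
blocks, given by $tk<m<t(k+1)$ for $0\le k<\ell$. We count the number $N'$ of
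positive values in one block.

\emph{Types $C_r$ and $F_4$.} A block has one pair for each letter $q$ of the
band over a short vertex $a$. Put $n=\tau_q-2t\ell$, so that $0\le n<2h^\vee$.
By (b), the relations \eqref{eq:band} are solved by
$\eta(p,q)=\varepsilon\lambda_af(n)$, where
\begin{gather*}
f(0)=1,\qquad f(1)=1+2\cos(\pi/h'),\\
f(n)+f(n-2)=2\cos(\pi/h')\,[f(n-1)]_+\qquad(n\ge2).
\end{gather*}
This sequence has period $h'+2$, and
\[
f(n)=\frac{\sin((2n+1)\pi/2h')}{\sin(\pi/2h')}>0\quad(0\le n<h'),
\qquad f(h')=f(h'+1)=-1 .
\]
We have $2h^\vee=2h'+2$ for $C_r$ and $2h^\vee=4h'+6$ for $F_4$. So the range of
$n$ contains exactly two, respectively four, full runs of positive values. The
letters over short vertices form a checkerboard in $(a,n)$, so each run
contains $h'(h'-1)/2$ of them. Hence $N'=r(r-1)$ for $C_r$ and $N'=12$ for
$F_4$.

\emph{Type $G_2$.} The band has six letters over the short vertex, so a block
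has twelve pairs. List their values as $\eta_0,\dots,\eta_{11}$ in increasing
lexicographic order of $(q,p)$. Then \eqref{eq:band} says that
$\eta_0=\eta_1=\varepsilon$ and $\eta_n+\eta_{n-2}=-[-\eta_{n-1}]_+$ for
$n\ge2$. The values of $\eta_n/\varepsilon$ are
\[
1,\ 1,\ -1,\ -2,\ -1,\ 1,\ 1,\ -1,\ -2,\ -1,\ 1,\ 1,
\]
so $N'=6$.

In all cases no value is zero, and $N+N'=\frac12trh$. The number of positive
values on $\mathcal D$ is thus
$N(\ell-1)+N'\ell=\frac12tr(\ell h-h^\vee)$. This proves
Proposition~\ref{prop:trop}.

\section{Periodicities and dilogarithm identities}

\subsection{Periodicities}

\begin{proof}[Proof of Theorems \ref{thm:T} and \ref{thm:Y}]
Since (ii) follows from (i), we prove (i). By Lemma~\ref{lem:label} it suffices
to treat the subsystem described there.

Consider first positive real solutions. The interval $(x,x+K]$ has $t_a\ell$
letters of a given color over $a$. If the first $m$ have mean time $tu$, the
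others have mean time $tu+t\ell$. Translation by $N$ adds $th^\vee$ to all
times. So for a frieze with boundary $1$, \eqref{eq:glide} reads
$T^{(a)}_m(u)=T^{(a)}_{t_a\ell-m}(u+h^\vee+\ell)$. Likewise $\theta$ acts on the
triplets by $(a,m,u)\mapsto(a,t_a\ell-m,u+h^\vee+\ell)$, and
Theorem~\ref{thm:Yglide} is the half periodicity of $Y$.

Now run the recursion of Lemma~\ref{lem:init} in $\mathcal T_\ell(X_r)$, with
boundary $1$. It writes each variable as $P/Q$, where $P$ and $Q$ are nonzero
polynomials in the initial variables with nonnegative integer coefficients.
Their values in $\mathcal T_\ell(X_r)$ are invertible, by induction, because all
the variables are. The same fraction gives the corresponding entry of every
frieze with boundary $1$. If two entries $P/Q$ and $P'/Q'$ agree for all
positive initial values, then $PQ'=P'Q$ as polynomials. So the two variables
agree in $\mathcal T_\ell(X_r)$. The same argument applies in the semifield
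$\mathcal Y_\ell(X_r)$.
\end{proof}

\subsection{Dilogarithm identities}

Let $\mathcal P$ be the finite set of pairs modulo translation by $K+2N$. By
Theorem~\ref{thm:Yglide}, a Y-frieze is a function on $\mathcal P$. Put
\[
S(Y)=\sum_{(p,q)\in\mathcal P}L\biggl(\frac{Y(p,q)}{1+Y(p,q)}\biggr).
\]

\begin{proposition}\label{prop:const}
The number $S(Y)$ is the same for all Y-friezes.
\end{proposition}

\begin{proof}
Let $\mathcal V$ be the vector space of all $\mathbf v=(\phi,\psi)$, where
$\phi$ and $\psi$ are real functions on $\mathcal P$ such that
\begin{equation}\label{eq:lin}
\begin{split}
&\phi(p,q)+\phi(p^+,q^+)-\sum_{(p',q')\in A(p,q)}\phi(p',q')\\
&\qquad=\psi(p,q)+\psi(p^+,q^+)-\psi(p,q^+)-\psi(p^+,q)
\end{split}
\end{equation}
for every pair, with $\psi(p,p)=\psi(p,p+K)=0$. Give it the alternating form
$\langle\mathbf v,\mathbf v'\rangle=\sum_{\mathcal P}(\psi\phi'-\phi\psi')$. A
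Y-frieze defines the element $\mathbf v=(\log(1+Y),\log(1+Y^{-1}))$ of
$\mathcal V$, and the definition of $L$ gives
$dS=\frac12\langle\mathbf v,d\mathbf v\rangle$.

Let $Y$ come from a frieze $T$, as in Lemma~\ref{lem:TY}. For $0\le s\le1$, let
$T^{[s]}$ be the frieze whose initial entries are the $s$th powers of those of
$T$. Let $Y^{[s]}$ and $\mathbf v_s$ be the corresponding Y-frieze and vector;
they are smooth in $s$. Put
\[
\rho_i(x,y)=\log T^{[s]}_i(x,y)-s\log T_i(x,y).
\]
By Lemma~\ref{lem:init}, $\rho$ vanishes on the boundary. Hence
\eqref{eq:glide} gives $\rho_i(x,y)=\rho_{i^*}(y+N,x+K+N)$, so $\rho$ is
invariant under translation by $K+2N$. By (F1) we may regard $\rho$ as the
function $\rho(p,q)=\rho_{i_p}(p,q)$ on $\mathcal P$, with
$\rho(p,p)=\rho(p,p+K)=0$. By \eqref{eq:PhiPsi}, the two components of
$\mathbf v_s-s\mathbf v_1$ at $(p,q)$ are
\begin{gather*}
\rho(p^-,q^-)+\rho(p,q)-\rho(p^-,q)-\rho(p,q^-),\\
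\rho(p^-,q^-)+\rho(p,q)-\sum_{(p',q'):\ (p,q)\in A(p',q')}\rho(p',q').
\end{gather*}
For $\mathbf v\in\mathcal V$, the coefficient of $\rho(p,q)$ in
$\langle\mathbf v_s-s\mathbf v_1,\mathbf v\rangle$ is therefore the difference
of the two sides of \eqref{eq:lin}, which is zero. Thus
$\mathbf v_s-s\mathbf v_1$ is orthogonal to $\mathcal V$, and so is its
derivative $\dot{\mathbf v}_s-\mathbf v_1$. Consequently
\[
2\frac{d}{ds}S(Y^{[s]})=\langle\mathbf v_s,\dot{\mathbf v}_s\rangle
=\langle s\mathbf v_1,\mathbf v_1\rangle=0 .
\]
So $S(Y)=S(Y^{[0]})$. All initial entries of $T^{[0]}$ are $1$, so this number
does not depend on $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:DI2}]
The map $\theta$ sends the set of pairs with $p>0$ onto its subset $q>K+N$. So
$\mathcal D$, which is the difference of these two sets, is a fundamental domain
for $\theta$. By Theorem~\ref{thm:Yglide}, $S(Y)$ is twice the corresponding sum
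over $\mathcal D$.

Take $\eta$ from Proposition~\ref{prop:trop}. For $R>1$, let $Y_R$ be the
Y-frieze with initial entries $R^{\eta(p,q)}$. Following the recursion of
Lemma~\ref{lem:init}, we see that $\log Y_R(p,q)/\log R\to\eta(p,q)$ for every
pair as $R\to\infty$. So the term of $S(Y_R)$ at a pair of $\mathcal D$ tends to
$\pi^2/6$ if $\eta$ is positive there, and to $0$ if it is negative. By
Propositions \ref{prop:trop} and \ref{prop:const}, every Y-frieze satisfies
\[
\frac6{\pi^2}S(Y)=tr(\ell h-h^\vee).
\]
Translation by $K+2N$ is the shift $u\mapsto u+2(h^\vee+\ell)$. By
Lemma~\ref{lem:label}, the sum in \eqref{eq:DI2} is therefore the total of $S$
over two Y-friezes, one for each subsystem. This proves \eqref{eq:DI2}, and with
it \eqref{eq:DI3} and Theorem~\ref{thm:DI}.
\end{proof}

\end{document}
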